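\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sss}{S^2\times S^2}
\newcommand{\sst}{S^2\widetilde{\times}S^2}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Stabilizing knot surgered surfaces by doubling a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~J.~Kim proved that the surfaces obtained from a surface $\Sigma$ in a simply-connected closed $4$-manifold by the known group-preserving rim, twist rim and annulus rim surgeries become equivalent to $\Sigma$ after one stabilization by $\sst$. We give a short proof that treats the three constructions together. The common stabilization across a crossing change comes from the double of the trace of a Dehn surgery, and the bundle is identified inside a copy of $S^1\times\R^3$. The argument also applies, with no spin hypothesis, to any knot surgery that stays cyclic along some unknotting sequence.
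\end{abstract}

\maketitle

\section{Introduction}

Two surfaces in a smooth $4$-manifold $X$ form an exotic pair if some homeomorphism of $X$ carries one to the other but no diffeomorphism does. To stabilize is to form the connected sum of $X$, away from the surfaces, with $\sss$ or with the twisted bundle $\sst$.

Many exotic pairs come from Fintushel--Stern knot surgery~\cite{FS2} on a torus in the complement of a surface. The standard versions are rim surgery~\cite{FS1}, annulus rim surgery~\cite{Fin} and twist rim surgery~\cite{Kim1,KR1,KR2}. For closed simply-connected manifolds, Auckly~\cite{Auc} and Akbulut~\cite{Akb} used Kirby calculus to show that one stabilization undoes a knot surgery along a suitable torus. Baykur and Sunukjian~\cite{BS1} and Baykur~\cite{Bay} gave proofs by $5$-dimensional cobordisms. Kim~\cite{Kim2} raised the relative problem.

\begin{question}
If a knot surgery preserves the fundamental group of the complement of a surface, is it undone by one stabilization?
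\end{question}

The main result of~\cite{Kim2} is a positive answer for the three constructions above, always with the bundle $\sst$. The proof there unknots one crossing at a time. It writes a crossing change as a fiber sum with $S^1\times S^3$, builds a $5$-dimensional cobordism with four handles, and follows its levels from both ends. It then determines a framing for each construction by finding a spanning disk and evaluating $w_2$.

Two later papers reach the stronger conclusion of isotopy by longer routes. For simply-connected complements this is done in~\cite{AKMRS}, using Gabai's light bulb theorem~\cite{Gab}. Malech~\cite{Mal} treats all three constructions by converting the internal stabilizations of~\cite{BS2} into external ones, with a bundle that depends on the data of the construction.

We reprove Kim's result from two elementary lemmas. The first says that the double of the trace of a Dehn surgery from $Y$ to $Y'$ is obtained by surgery on one circle from either of $S^1\times Y$ and $S^1\times Y'$. This replaces the cobordism. The second says that when $\pi_1(Y)$ has cyclic image in the ambient manifold, a Seifert surface for that circle lies in a copy of $S^1\times\R^3$, where one odd self-intersection number identifies the bundle. This replaces all the disks and framing calculations. What remains for each construction is to read one relation off its gluing map.

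\begin{remark}
The induction on crossing changes is taken from~\cite{Auc,Kim2}. Kim also observed that the crossing circle is null-homotopic because it is a commutator. The statement of our first lemma is essentially known: it is a form of a trick of Moishezon~\cite{Moi} (see also~\cite{Gom}), and it describes the middle level of the round handle cobordism in~\cite{BS1}. Our contribution is its proof by doubling, together with the second lemma.
\end{remark}

The next section states the theorems and compares their hypotheses with those of~\cite{Kim2}.

\section{Main Theorems}\label{S:main}

We work in the smooth category. Throughout, $X$ is a simply-connected closed oriented $4$-manifold and $\Sigma\subset X$ is a closed connected oriented surface, with meridian $\mu_\Sigma$ and exterior $Z=X-\Int\nu(\Sigma)$.

\begin{definition}
Two pairs $(X,\Sigma)$ and $(X',\Sigma')$ are \emph{equivalent} if they are related by an orientation preserving diffeomorphism of pairs. For $4$-manifolds with the same boundary, the symbol $\cong$ denotes a diffeomorphism that is the identity on the boundary.
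\end{definition}

Let $T\subset\Int Z$ be a torus with trivial normal bundle and meridian $\mu_T$. For a knot $K\subset S^3$ with exterior $E(K)$, write $t$, $\mu$, $\lambda$ for the circle factor, the meridian and the longitude in $S^1\times\p E(K)$. These curves identify $S^1\times \p E(K)$ with a fixed $3$-torus, so a single gluing map $\varphi\colon\p\nu(T)\to S^1\times\p E(K)$ with $\varphi_*\mu_T=\lambda$ serves for all knots. Knot surgery produces
\[
Z_K=(Z-\Int\nu(T))\cup_\varphi \bigl(S^1\times E(K)\bigr),
\]
and gluing $\nu(\Sigma)$ back gives a pair $(X_K,\Sigma_K)$. In the three constructions, which are recalled in Section~\ref{S:constructions}, $X_K$ is canonically identified with $X$.

The following are Theorems A, B and C of~\cite{Kim2}. In each of them the knot $K$ is arbitrary.

\begin{thm}\label{T:A}
If $\pi_1(X-\Sigma)=1$ and $\Sigma_K$ is obtained by rim surgery, then $(X\cs\sst,\Sigma_K)$ is equivalent to $(X\cs\sst,\Sigma)$.
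\end{thm}

\begin{thm}\label{T:B}
If $\pi_1(X-\Sigma)\cong\Z_d$ and $\Sigma_K$ is obtained by Finashin's annulus rim surgery, then $(X\cs\sst,\Sigma_K)$ is equivalent to $(X\cs\sst,\Sigma)$.
\end{thm}

\begin{thm}\label{T:C}
Let $H_1(X-\Sigma)\cong\Z_d$, with $\pi_1(X-\Sigma)$ arbitrary, and let $\Sigma_K$ be obtained by $m$-twist rim surgery. Suppose that either
\begin{enumerate}
\item $m=\pm1$, or
\item $(m,d)=1$ and $\mu_\Sigma$ has order $d$ in $\pi_1(X-\Sigma)$.
\end{enumerate}
Then $(X\cs\sst,\Sigma_K)$ is equivalent to $(X\cs\sst,\Sigma)$.
\end{thm}

Following~\cite{KR1}, a knot surgery is \emph{cyclic} if $\pi_1(Z_K)\cong\pi_1(Z)$ is a cyclic group. An \emph{unknotting sequence} for $K$ is a sequence of knots $K=K_0,K_1,\dots,K_r$ in which consecutive terms differ by a crossing change and $K_r$ is the unknot. Every knot has one.

\begin{thm}\label{T:D}
Let $T$ and $\varphi$ be arbitrary. If the surgery is cyclic for each knot in some unknotting sequence for $K$, then $(X_K\cs\sst,\Sigma_K)$ is equivalent to $(X\cs\sst,\Sigma)$.
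\end{thm}

\begin{remark}\label{R:compare}
Theorem~\ref{T:D} corresponds to the additional result \cite[Theorem E]{Kim2}. That statement assumes $X$ spin, which we do not need. On the other hand, it asks for cyclicity only for $K$ itself, and we do not prove it in that form. Its proof in~\cite{Kim2} uses cyclicity at every stage of an unknotting sequence, and Remark~\ref{R:example} shows that this is not automatic.

In Theorem~\ref{T:B} the annulus is understood to satisfy Finashin's two conditions, listed in Section~\ref{S:annulus}. Only the first is written out in~\cite{Kim2}, which quotes from~\cite{Fin,KR1} the consequence that the surgery is cyclic for every knot. For any annulus with that property, Theorem~\ref{T:D} gives the same conclusion.
\end{remark}

\section{Knot surgery constructions and the fundamental group}\label{S:constructions}

Fix $T$ and $\varphi$. The only property of a knot $K$ that we shall need is the following:
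\begin{equation}\label{star}\tag{$*$}
\text{the image of } \pi_1(E(K))\to\pi_1(Z_K) \text{ is cyclic.}
\end{equation}

\begin{lemma}\label{L:central}
If $\mu$ is a power of $t$ in $\pi_1(Z_K)$, then $K$ satisfies \eqref{star}.
\end{lemma}

\begin{proof}
The group $\pi_1(E(K))$ is generated by conjugates of $\mu$, and it commutes with $t$. So all these conjugates have the same image.
\end{proof}

\subsection{Rim surgery and twist rim surgery}\label{S:twist}

Let $\alpha\subset\Sigma$ be a simple closed curve, and identify its neighborhood in $(X,\Sigma)$ with $S^1\times(B^3,I)$. As in~\cite{Kim2}, it is part of the construction that the pushoff $S^1\times\{\mathrm{pt}\}$ of $\alpha$ is null-homotopic in $X-\Sigma$. The rim torus is $T=S^1\times\beta$, where $\beta\subset B^3$ is a meridian of $I$. Let $\alpha',\beta'\subset\p\nu(T)$ be the two factors of $T$, pushed off in the direction away from $\Sigma$. The \emph{$m$-twist rim surgery} has gluing map
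\[
\varphi_*\alpha'=t+m\mu,\qquad \varphi_*\beta'=\mu,\qquad \varphi_*\mu_T=\lambda ,
\]
and \emph{rim surgery} is the case $m=0$.

\begin{lemma}\label{L:twist}
Under the hypotheses of Theorem~\ref{T:A} or Theorem~\ref{T:C}, every knot satisfies \eqref{star}.
\end{lemma}

\begin{proof}
The curves $\alpha'$ and $\beta'$ lie on the boundary of a larger tubular neighborhood of $\Sigma$ that contains $\nu(T)$. The exterior of this neighborhood is a deformation retract of $X-\Sigma$, and it is untouched by the surgery. Hence any relation between $\alpha'$ and $\beta'=\mu_\Sigma$ in $\pi_1(X-\Sigma)$ also holds in $\pi_1(Z_K)$. In particular $t\mu^m=1$ there.

In Theorem~\ref{T:A} we have $\mu=1$. In Theorem~\ref{T:C}(1) we have $\mu=t^{\mp1}$. In Theorem~\ref{T:C}(2) we have $\mu^d=1$, so choosing $a$ with $am\equiv1 \pmod d$ gives $\mu=\mu^{am}=t^{-a}$. In each case Lemma~\ref{L:central} applies.
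\end{proof}

\subsection{Annulus rim surgery}\label{S:annulus}

Let $M\subset X$ be an annulus that meets $\Sigma$ normally along $\p M=M\cap\Sigma$. Suppose that its regular neighborhood in $(X,\Sigma)$ is identified with $S^1\times(B^3,f)$, where $f$ consists of the two oppositely oriented edges of a trivial band $b$ running through $B^3$, and $M$ is $S^1$ times an arc across $b$. Finashin's conditions~\cite[Proposition 1.2]{Fin} are that
\[
\Sigma-\p M \text{ is connected}\qquad\text{and}\qquad \pi_1(X-(\Sigma\cup M)) \text{ is abelian.}
\]
The torus is $T=S^1\times m_b$, where $m_b$ is a meridian of the band. The map $\varphi$ sends the outward pushoffs of $S^1$ and $m_b$ to $t$ and $\mu$.

\begin{lemma}\label{L:annulus}
For annulus rim surgery, every knot satisfies \eqref{star}.
\end{lemma}

\begin{proof}
Let $X_0=X-\Int(S^1\times B^3)$. Then $X_0-\Sigma$ is untouched by the surgery. It is a deformation retract of $X-(\Sigma\cup M)$, so its fundamental group is abelian.

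Push $\mu$ outward to $\{\mathrm{pt}\}\times\p B^3\subset X_0$. There it bounds a disk that meets $\Sigma$ in two points of opposite sign. So $\mu$ is homologous in $X_0-\Sigma$ to the difference of two meridians of the connected surface $\Sigma\cap X_0$, and this difference is zero. Thus $\mu=1$ in $\pi_1(X_0-\Sigma)$, hence in $\pi_1(Z_K)$, and Lemma~\ref{L:central} applies.
\end{proof}

\section{Basic Construction}\label{S:basic}

Let $Y$ be a compact connected oriented $3$-manifold, embedded in the interior of an oriented $4$-manifold $Q$ or as a slice of $Q=S^1\times Y$. A framed knot $c\subset\Int Y$ becomes a framed circle in $Q$ when we add the direction normal to $Y$. We write
\[
Q(c)=\bigl(Q-\Int(c\times D^3)\bigr)\cup (D^2\times S^2)
\]
for the result of surgery on it.

\subsection{The double of a trace}

\begin{lemma}\label{L:double}
Let $Y'$ be obtained from $Y$ by surgery on a framed knot $c$, and let $c'\subset Y'$ be the dual framed knot. Then
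\[
(S^1\times Y)(c)\cong(S^1\times Y')(c').
\]
\end{lemma}

\begin{proof}
Let $W=([0,1]\times Y)\cup h$ be the trace of the surgery, where $h=D^2\times D^2$ is attached along $\{1\}\times\nu(c)$. Glue two copies of $W$ by the identity along both ends $Y$ and $Y'$, and call the result $DW$. Regard $S^1$ as the double of $[0,1]$, so that $\p(DW)=S^1\times\p Y=S^1\times \p Y'$.

In $DW$, the two copies of $[0,1]\times Y$ are glued along $\{0\}\times Y$ and along $\{1\}\times(Y-\Int\nu(c))$. They form $S^1\times Y$ slit open along $\{1\}\times\nu(c)$, which is the exterior of the circle $\{1\}\times c$. The two copies of $h$ are glued along $D^2\times\p D^2$. They form $D^2\times S^2$, attached to this exterior by the framing of $c$. Thus $DW\cong(S^1\times Y)(c)$.

Turned upside down, $W$ is $[0,1]\times Y'$ with a $2$-handle attached along $\{0\}\times\nu(c')$. The same argument therefore gives $DW\cong(S^1\times Y')(c')$.
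\end{proof}

\subsection{Identifying the bundle}

We use two standard facts. First, by general position, a homotopy between embeddings of a finite graph in a $4$-manifold, fixed near the vertices, can be replaced by an ambient isotopy. Second, a null-homotopic circle can therefore be moved into a ball, so surgery on it is a connected sum with $\sss$ or $\sst$, by an identification that is the identity outside a compact subset of the interior~\cite[Section 5.2]{GS}.

\begin{lemma}\label{L:bundle}
Let $Y\subset\Int Q$, and suppose that $\pi_1(Y)\to\pi_1(Q)$ has cyclic image. If $c\subset \Int Y$ bounds a Seifert surface $F\subset \Int Y$ and has framing $\pm1$ relative to $F$, then
\[
Q(c)\cong Q\cs\sst .
\]
\end{lemma}

\begin{proof}
We may take $F$ connected, so that it is a regular neighborhood of a wedge of circles $\Gamma\subset \Int F$. Choose an embedded loop in $\Int Q$, through the vertex of $\Gamma$, that generates the image of $\pi_1(Y)$. Every loop of $\Gamma$ is homotopic to a power of this one. So $\Gamma$ can be homotoped, and hence ambiently isotoped, into its open tubular neighborhood. Undoing the isotopy, we obtain an open set $U\subset \Int Q$ that contains $\Gamma$ and is diffeomorphic to $S^1\times\R^3$. After shrinking $F$ towards $\Gamma$ by an isotopy of $Y$, we may assume that $F\subset U$.

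Now $c$ is null-homologous in $U$, and so null-homotopic in $U$. Hence $U(c)$ is $U\cs\sss$ or $U\cs\sst$, by an identification that extends by the identity over $Q-U$.

Push $F$ off $Y$ and cap it with a disk $D^2\times\{\mathrm{pt}\}\subset D^2\times S^2$. This gives a closed oriented surface in $U(c)$. It is the usual union of a Seifert surface with the core of a $2$-handle, so its self-intersection is the framing coefficient $\pm1$. Since $H_2(U)=0$, all self-intersections in $U\cs\sss$ are even. The bundle is therefore $\sst$.
\end{proof}

\section{$1$-stable equivalence of knotted surfaces}

\subsection{Crossing changes}

\begin{theorem}\label{T:general}
If every knot in some unknotting sequence for $K$ satisfies \eqref{star}, then $Z_K\cs\sst\cong Z\cs\sst$. Consequently $(X_K\cs\sst,\Sigma_K)$ is equivalent to $(X\cs\sst,\Sigma)$.
\end{theorem}

\begin{proof}
Let $J$ and $J'$ be consecutive knots in the sequence. The crossing change is realized by $\pm1$-surgery on an unknot $c\subset S^3$ that encircles two oppositely oriented strands of $J$. The linking number of $c$ with $J$ is zero. Hence $c$ bounds a Seifert surface $F\subset E(J)$, and the surgery turns $E(J)$ into $E(J')$ preserving $\mu$ and $\lambda$.

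The situation is symmetric. Indeed, the curve $F\cap\p\nu(c)$ meets the surgery slope once, so it is also a longitude of the dual knot $c'$, and $F$ gives a Seifert surface for $c'$ in $E(J')$. The dual framing is the meridian of $c$. It meets this longitude once, so its coefficient is again $\pm1$.

We now have
\[
Z_J\cs\sst\;\cong\; Z_J(c)\;\cong\; Z_{J'}(c')\;\cong\; Z_{J'}\cs\sst .
\]
The outer diffeomorphisms come from Lemma~\ref{L:bundle} and \eqref{star}. The middle one is that of Lemma~\ref{L:double} for $Y=E(J)$, extended by the identity over $Z-\Int\nu(T)$. Composing along the sequence gives $Z_K\cs\sst\cong Z_O\cs\sst$, where $O$ is the unknot.

It remains to recall that $Z_O\cong Z$, as in~\cite[Lemma 2.2]{KR1}. We have $S^1\times E(O)=T^2\times D^2$, with $\lambda$ bounding the disk. Like any diffeomorphism of the $3$-torus, $\varphi$ is isotopic to a linear map~\cite{Wal}. Since $\varphi_*\mu_T=\lambda$, suitable coordinates put this map in the form $(x,z)\mapsto(x,\chi(x)z)$ on $T^2\times\p D^2$, where $\chi\colon T^2\to S^1$. The same formula extends it over $T^2\times D^2$.

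Finally, the diffeomorphism $Z_K\cs\sst\cong Z\cs\sst$ extends by the identity over $\nu(\Sigma)$.
\end{proof}

\subsection{Rim surgery, annulus rim surgery and twist rim surgery}

\begin{proof}[Proof of Theorems~\ref{T:A}, \ref{T:B} and~\ref{T:C}]
By Lemmas~\ref{L:twist} and~\ref{L:annulus}, every knot satisfies \eqref{star}. Apply Theorem~\ref{T:general} to any unknotting sequence for $K$.
\end{proof}

\section{Stabilization for cyclic knot surgery}

\begin{proof}[Proof of Theorem~\ref{T:D}]
A subgroup of a cyclic group is cyclic, so every knot in the given sequence satisfies \eqref{star}. Apply Theorem~\ref{T:general}.
\end{proof}

\begin{remark}\label{R:example}
The passage from $K$ to the other knots of the sequence in~\cite{Kim2} rests on the remark following Lemma 4.1 there, which says that a crossing change does not alter $\pi_1(Z_K)$. This can fail.

Take any $\Sigma$ with $\pi_1(X-\Sigma)\cong\Z_3$, for instance three parallel fibers of $\sss$ tubed together. Use a rim torus as in Section~\ref{S:twist}, with the rolled gluing $\alpha'\mapsto t+\lambda$, $\beta'\mapsto\mu$, $\mu_T\mapsto\lambda$. By van Kampen's theorem, $\pi_1(Z_K)$ is obtained from $\pi_1(E(K))$ by setting $\mu^3=1$ and making $\lambda$ central. In the group of the $(2,q)$ torus knot, $\lambda\mu^{\pm2q}$ is central for one choice of sign, so making $\lambda$ central amounts to making $\mu^{2q}$ central.

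For $q=5$ this makes $\mu$ central, and the surgery is cyclic. For $q=3$ it adds no relation. We then get the trefoil group modulo $\mu^3$, which maps onto the alternating group $A_4$. These two knots differ by one crossing change.

We do not know whether Theorem~\ref{T:D} remains true when the surgery is assumed cyclic for $K$ alone.
\end{remark}

\end{document}
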